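\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Act}{\mathscr{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ow}[1]{\widetilde{#1}}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\big\Vert #1\big\Vert}

\begin{document}

\title[A short proof of the Feynman-Kac-It\^o formula]{A short proof of the Feynman-Kac-It\^o formula for magnetic Schr\"odinger operators on graphs}
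\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Feynman-Kac-It\^o formula of G\"uneysu, Keller and Schmidt on arbitrary weighted graphs, under their sole hypothesis that the non-magnetic form is bounded below on the finitely supported functions. The proof rests on one estimate for the powers of the off-diagonal part of the operator, normalized by the diagonal. The first power gives the closability of the magnetic form. The high powers show that the remainder in the iterated Duhamel formula tends to zero. Neither the graph nor the potential is approximated.
\end{abstract}
\maketitle

\section{Introduction}

A formula of Feynman-Kac type writes a Schr\"odinger semigroup as an average over the paths of a Markov process. A magnetic potential enters this average as a phase, given by a line integral along the path. The resulting Feynman-Kac-It\^o formula is a basic tool for comparing magnetic operators with non-magnetic ones, see \cite{Si} for the Euclidean theory.\medskip

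For weighted graphs the formula is due to G\"uneysu, Keller and Schmidt \cite[Theorem~4.1]{GKS}. Their graphs need not be locally finite, their processes may explode, and their magnetic potentials are arbitrary. They assume only that the non-magnetic form is bounded below on the finitely supported functions. In this generality even the existence of the operator is part of the result, because the closability of the form is not evident.\medskip

The proof in \cite{GKS} has three stages. On a finite subgraph, the path integral is shown to be a semigroup, and its generator is computed from short-time asymptotics of the process. The formula is then carried to the whole graph by generalized Mosco convergence, provided that the forms are closable. Finally, closability is obtained by truncating the potential, applying a monotone convergence theorem for forms, and computing a generator once more.

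Schmidt \cite{Sch} later found an analytic substitute for the third stage. It first treats the non-magnetic operator and then uses domination of resolvents, and it also identifies the action of the operator. The extensions to vector bundles \cite{GMT} and to unitary groups \cite{GK} again pass through finite subgraphs. The Feynman-Kac formula for non-negative potentials without magnetic field is treated in the book \cite{KLW}.\medskip

Here we replace all three stages by one estimate. After adding a constant to the potential, we write the formal operator as $a(1-P_\theta)$, where $a\ge1$ is its diagonal, and we put $P=P_0$. Then every $u$ in the domain of the magnetic form $Q_{v,\theta}$ satisfies
\[
\nm{P^n|u|}^2\le Q_{v,\theta}(u)\quad\text{for all }n\ge0,\qquad\text{and}\qquad \nm{P^n|u|}\to0\quad\text{as }n\to\infty .
\]
For finitely supported $u$ this follows in a few lines from the spectral theorem, since $P$ is a self-adjoint contraction for a different measure. The case $n=1$ yields closability and the action of the operator. The semigroup therefore solves the heat equation vertex by vertex, and we iterate Duhamel's formula for this equation. The $n$-th term is the contribution of the paths with $n$ jumps, and the estimate shows that the remainder vanishes.

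Apart from the definition of the operator through its form, we use only the spectral theorem and the basic theorems of integration theory. From probability we need only the description of the first jump.\medskip

Several ingredients are classical. The expansion in the number of jumps goes back to the construction of the minimal process by Feller \cite{Fe} and Kato \cite{Ka}, see also \cite[Chapter~2]{No}. The operator $P_\theta$ is the matrix of the Jacobi iteration, and it underlies random walk representations such as \cite{BFS}. Vanishing of iterated remainders in spaces of $L^1$ type is a standard criterion in honesty theory, see \cite{ALM}. Dyson expansions for form perturbations of relative bound less than one are given in \cite{DS}, whereas our bound may equal one (Remark~\ref{r:norm}). From \cite{GKS} we keep the setting, the comparison \eqref{e:dia}, and the closing use of monotone and then dominated convergence. Our contribution is the estimate above and its use for both closability and the formula. We are not aware of an earlier proof along these lines.\medskip

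Section~\ref{s:op} contains the estimate and the construction of the operator. Section~\ref{s:proc} recalls the process. The formula is stated and proved in Section~\ref{s:fki}, and Section~\ref{s:app} records a consequence for the resolvent.

\section{Magnetic Schr\"odinger operators}\label{s:op}

\subsection{Weighted graphs and quadratic forms}

Let $X$ be a countable set and $m:X\to(0,\infty)$. Let $b:X\times X\to[0,\infty)$ be symmetric with zero diagonal, and suppose that
\[
\deg_m(x):=\frac1{m(x)}\sum_{y\in X}b(x,y)<\infty,\qquad x\in X.
\]
We assume $\deg_m>0$, which holds on every connected graph with more than one vertex. (At an isolated vertex the process does not move and the formula is trivial.)

We write $\as{\cdot,\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $\ell^2(X,m)$, and $C_c(X)$ for the finitely supported complex functions. Fix a \emph{potential} $v:X\to\R$ and a \emph{magnetic potential}, that is, an antisymmetric function $\theta:X\times X\to[-\pi,\pi]$. For $\ph,\psi\in C_c(X)$ let
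\[
Q^{(c)}_{v,\theta}(\ph,\psi):=\frac12\sum_{x,y\in X}b(x,y)\big(\ph(x)-\e^{\ii\theta(x,y)}\ph(y)\big)\overline{\big(\psi(x)-\e^{\ii\theta(x,y)}\psi(y)\big)}+\as{v\ph,\psi}.
\]
For any form $Q$ we abbreviate $Q(\ph):=Q(\ph,\ph)$. The reverse triangle inequality, applied to each summand, gives
\begin{equation}\label{e:dia}
Q^{(c)}_{v,0}(|\ph|)\le Q^{(c)}_{v,\theta}(\ph).
\end{equation}
Let $\ow F(X)$ be the space of all $g:X\to\C$ with $\sum_yb(x,y)|g(y)|<\infty$ for every $x$. On this space the formal operator is
\[
\ow L_{v,\theta}g(x):=\frac1{m(x)}\sum_{y\in X}b(x,y)\big(g(x)-\e^{\ii\theta(x,y)}g(y)\big)+v(x)g(x).
\]

Recall that a form $Q\ge\|\cdot\|^2$ on $C_c(X)$ is closable if $Q(\ph_k)\to0$ for every $Q$-Cauchy sequence with $\|\ph_k\|\to0$. If $Q^{(c)}_{v,\theta}$ is semi-bounded (from below) and closable, its closure is denoted by $Q_{v,\theta}$. The associated self-adjoint operator $L_{v,\theta}$ satisfies $Q_{v,\theta}(u,\psi)=\as{L_{v,\theta}u,\psi}$ for $u\in D(L_{v,\theta})\subseteq D(Q_{v,\theta})$ and $\psi\in D(Q_{v,\theta})$, see \cite[Theorem~VIII.15]{RS}.

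\subsection{Potentials}

The class $\mathcal A_0$ of \cite{GKS} consists of the potentials $v$ for which $Q^{(c)}_{v,0}$ is semi-bounded. Adding a constant $c$ to $v$ adds $c\|\cdot\|^2$ to the forms and $c$ to the operators. For $v\in\mathcal A_0$ we may therefore arrange that
\begin{equation}\label{e:N}\tag{N}
Q^{(c)}_{v,0}(\ph)\ge\|\ph\|^2,\qquad\ph\in C_c(X).
\end{equation}
Assume \eqref{e:N}, and set
\[
a:=\deg_m+v,\qquad \mu:=am .
\]
Testing \eqref{e:N} with the indicator of a vertex shows that $a\ge1$. Hence the norm of $\ell^2(X,\mu)$ satisfies $\|\cdot\|_\mu\ge\|\cdot\|$. Define
\[
P_\theta g(x):=\frac1{\mu(x)}\sum_{y\in X}b(x,y)\e^{\ii\theta(x,y)}g(y),\qquad g\in\ow F(X),
\]
and $P:=P_0$. We also apply $P$ to arbitrary functions $X\to[0,\infty]$. Clearly $|P_\theta g|\le P|g|$. Multiplying out the form and using the symmetries of $b$ and $\theta$, we find
\begin{equation}\label{e:split}
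\ow L_{v,\theta}=a(1-P_\theta),\qquad Q^{(c)}_{v,\theta}(\ph,\psi)=\as{\ph-P_\theta\ph,\psi}_\mu ,\qquad\ph,\psi\in C_c(X),
\end{equation}
where the last pairing is a finite sum.

The whole proof depends on the next lemma. Note that its norms are those of $\ell^2(X,m)$, while the spectral theorem is applied in $\ell^2(X,\mu)$.

\begin{lemma}\label{l:key}
Assume \eqref{e:N}. Then every $\ph\in C_c(X)$ satisfies
\[
\nm{P^n|\ph|}^2\le Q^{(c)}_{v,\theta}(\ph)\quad\text{for all }n\ge0,\qquad\text{and}\qquad\lim_{n\to\infty}\nm{P^n|\ph|}=0 .
\]
\end{lemma}

\begin{proof}
For $g\in C_c(X)$, \eqref{e:split} and \eqref{e:N} give
\begin{equation}\label{e:contr}
|\as{Pg,g}_\mu|\le\as{P|g|,|g|}_\mu\le\|g\|_\mu^2-\|g\|^2 .
\end{equation}
So the Hermitian form $\as{Pg,h}_\mu$ on $C_c(X)$ defines a self-adjoint contraction on $\ell^2(X,\mu)$. This contraction acts as $P$ on $C_c(X)$, hence on non-negative functions by monotone convergence, and hence on all of $\ell^2(X,\mu)$. By continuity, \eqref{e:contr} holds for all $g\in\ell^2(X,\mu)$. In particular, $\pm1$ are not eigenvalues of $P$, so the spectral measure $\sigma$ of $P$ for the vector $|\ph|$ is concentrated on $(-1,1)$. Now \eqref{e:contr} with $g=P^n|\ph|$ yields
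\[
\nm{P^n|\ph|}^2\le\as{(1-P)P^n|\ph|,P^n|\ph|}_\mu=\int_{(-1,1)}(1-s)s^{2n}\dd\sigma(s).
\]
The right-hand side decreases to $0$ as $n\to\infty$. For $n=0$ it equals $Q^{(c)}_{v,0}(|\ph|)$, which is at most $Q^{(c)}_{v,\theta}(\ph)$ by \eqref{e:dia}.
\end{proof}

\begin{remark}\label{r:norm}
The norm of $P$ on $\ell^2(X,\mu)$ can equal one, so a geometric series cannot replace the lemma. Take $X=\mathbb Z$ with unit weights on the nearest neighbor edges, a finite measure $m$, and a constant $v\ge1$. For finite intervals $I$, the numbers $Q^{(c)}_{v,0}(1_I)$ stay bounded, while $\|1_I\|_\mu^2\ge2|I|$.
\end{remark}

\subsection{Closability and the associated operator}

In the following theorem, closability is due to \cite{GKS} and the action of the operator to \cite{Sch}. We derive both from Lemma~\ref{l:key}.

\begin{thm}\label{t:closable}
Let $v\in\mathcal A_0$. Then $Q^{(c)}_{v,\theta}$ is semi-bounded and closable, and $L_{v,\theta}$ is a restriction of $\ow L_{v,\theta}$. If \eqref{e:N} holds, then every $u\in D(Q_{v,\theta})$ satisfies
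\begin{equation}\label{e:key}
\nm{P^n|u|}^2\le Q_{v,\theta}(u)\quad\text{for all }n\ge0,\qquad\text{and}\qquad\lim_{n\to\infty}\nm{P^n|u|}=0 .
\end{equation}
\end{thm}

\begin{proof}
We may assume \eqref{e:N}. Then $Q:=Q^{(c)}_{v,\theta}\ge\|\cdot\|^2$ by \eqref{e:dia}. Let $(\ph_k)$ be a $Q$-Cauchy sequence in $C_c(X)$ with limit $u$ in $\ell^2(X,m)$, and put $\eps_k:=\sup_{j\ge k}Q(\ph_j-\ph_k)^{1/2}$. The kernel of $P^n$ is non-negative and $\ph_j\to u$ pointwise. So Lemma~\ref{l:key} for $\ph_j-\ph_k$ and Fatou's lemma give
\begin{equation}\label{e:fatou}
\nm{P^n|u-\ph_k|}\le\eps_k\qquad\text{for all }n,k.
\end{equation}
The case $n=1$ shows that $u\in\ow F(X)$ and that $P_\theta\ph_k\to P_\theta u$ pointwise. By \eqref{e:split},
\begin{equation}\label{e:green}
\lim_{k\to\infty}Q(\ph_k,\psi)=\sum_{x\in X}\ow L_{v,\theta}u(x)\overline{\psi(x)}m(x),\qquad\psi\in C_c(X).
\end{equation}
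If $u=0$, this limit vanishes, and therefore
\[
Q(\ph_k)=\lim_{j\to\infty}Q(\ph_k-\ph_j,\ph_k)\le\eps_k\,Q(\ph_k)^{1/2}.
\]
Thus $Q(\ph_k)\le\eps_k^2\to0$, and $Q$ is closable.

Every $u\in D(Q_{v,\theta})$ is the limit of such a sequence $(\ph_k)$. If $u\in D(L_{v,\theta})$, the left-hand side of \eqref{e:green} is $\as{L_{v,\theta}u,\psi}$, so $L_{v,\theta}u=\ow L_{v,\theta}u$. Finally, \eqref{e:fatou} gives $\nm{P^n|u|}\le\eps_k+\nm{P^n|\ph_k|}$ for all $n$ and $k$. Together with Lemma~\ref{l:key} and $Q(\ph_k)\to Q_{v,\theta}(u)$, this proves \eqref{e:key}.
\end{proof}

\section{Stochastic processes on discrete sets}\label{s:proc}

We use the process of \cite[Section~3]{GKS}. Under $\Prob_x$, let $(Y_n)_{n\ge0}$ be the Markov chain with $Y_0=x$ that moves from $y$ to $z$ with probability $b(y,z)/(m(y)\deg_m(y))$. Let $\xi_1,\xi_2,\ldots$ be exponential variables of mean one, independent of each other and of the chain. Put
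\[
\tau_n:=\sum_{k=1}^n\frac{\xi_k}{\deg_m(Y_{k-1})},\qquad\tau:=\sup_{n\ge0}\tau_n .
\]
For $\tau_n\le t<\tau_{n+1}$ set $\X_t:=Y_n$ and $N(t):=n$, and for $t\ge\tau$ set $N(t):=\infty$. On the event $\{t<\tau\}=\{N(t)<\infty\}$ the \emph{Euclidean action} is
\[
\Act_t(v,\theta|\X):=\ii\sum_{k=1}^{N(t)}\theta(Y_{k-1},Y_k)-\int_0^tv(\X_s)\dd s .
\]
The sum is the stochastic line integral of $\theta$ along $\X$.

Two facts about the first jump can be read off from the construction. First,
\begin{equation}\label{e:law}
\Prob_x(\tau_1\in\mathrm ds,\ Y_1=y)=\e^{-s\deg_m(x)}\frac{b(x,y)}{m(x)}\dd s .
\end{equation}
Second, the shifted process $\X':=\X_{\tau_1+\,\cdot}$ is built by the same rule from the shifted sequences $(Y_{n+1})$ and $(\xi_{n+1})$. So, given $\tau_1=s$ and $Y_1=y$, it has the law of the process started at $y$. For $s\le t<\tau$ it makes $N(t)-1$ jumps up to time $t-s$, and
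\begin{equation}\label{e:shift}
\Act_t(v,\theta|\X)=\ii\theta(x,y)-sv(x)+\Act_{t-s}(v,\theta|\X').
\end{equation}

\section{The Feynman-Kac-It\^o formula}\label{s:fki}

\subsection{Statement}

We can now state \cite[Theorem~4.1]{GKS}. The operator in it exists by Theorem~\ref{t:closable}.

\begin{thm}[Feynman-Kac-It\^o formula]\label{t:main}
Let $v\in\mathcal A_0$ and let $\theta$ be any magnetic potential. For all $f\in\ell^2(X,m)$, $t\ge0$ and $x\in X$,
\begin{equation}\label{e:fki}\tag{FKI}
\e^{-tL_{v,\theta}}f(x)=\E_x\Big[1_{\{t<\tau\}}\e^{\Act_t(v,\theta|\X)}f(\X_t)\Big],
\end{equation}
and the expectation converges absolutely.
\end{thm}

Adding a constant $c$ to $v$ multiplies both sides by $\e^{-ct}$. We therefore assume \eqref{e:N} for the rest of this section, and we write
\[
u_t:=\e^{-tL_{v,\theta}}f .
\]

\subsection{Proof that the remainder vanishes}

For functions $(t,x)\mapsto w_t(x)$ that are measurable in $t$, define
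\[
(K_\theta w)_t(x):=a(x)\int_0^t\e^{-(t-s)a(x)}P_\theta w_s(x)\dd s,\qquad K:=K_0 .
\]
For $w\ge0$, the function $Kw$ is always defined with values in $[0,\infty]$. If $K|w|$ is finite, then $K_\theta w$ converges absolutely and $|K_\theta w|\le K|w|$.

\begin{lemma}\label{l:rem}
The functions $K^n|u|$ are finite, and they tend to $0$ pointwise as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $w\ge0$. Since $\e^{-ra}\le1$ for $r\ge0$ and $\int_0^\infty a\e^{-ra}\dd r=1$, Tonelli's theorem gives, at every vertex,
\[
(Kw)_t\le aP\int_0^tw_s\dd s\qquad\text{and}\qquad\int_0^t(Kw)_s\dd s\le P\int_0^tw_s\dd s .
\]
Using the first inequality once and the second $n-1$ times, we obtain
\[
(K^n|u|)_t(x)\le a(x)\int_0^tP^n|u_s|(x)\dd s,\qquad n\ge1 .
\]
For $s>0$ the spectral theorem gives $u_s\in D(L_{v,\theta})$ and $Q_{v,\theta}(u_s)\le\|f\|^2/s$. So, by \eqref{e:key}, the integrand is at most $(m(x)s)^{-1/2}\|f\|$ and tends to $0$ as $n\to\infty$. Dominated convergence finishes the proof.
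\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1. Duhamel's formula.}
The map $s\mapsto u_s\in\ell^2(X,m)$ is continuous for $s\ge0$ and continuously differentiable for $s>0$. By Theorem~\ref{t:closable} and \eqref{e:split}, its derivative is $-au_s+aP_\theta u_s$. At every vertex we thus have
\[
\partial_s\big(\e^{-(t-s)a}u_s\big)=a\e^{-(t-s)a}P_\theta u_s .
\]
The right-hand side is integrable over $(0,t)$ by Lemma~\ref{l:rem}, and integration gives
\begin{equation}\label{e:duh}
u=F^0+K_\theta u,\qquad\text{where }F^0_t:=\e^{-ta}f .
\end{equation}
In particular, $K^n|F^0|\le K^n|u|+K^{n+1}|u|$ is finite for every $n$.
\medskip

\emph{Step 2. Paths with $n$ jumps.}
Put
\[
F^n_t(x):=\E_x\Big[1_{\{N(t)=n\}}\e^{\Act_t(v,\theta|\X)}f(\X_t)\Big].
\]
For $n=0$ this agrees with \eqref{e:duh}, because $\Prob_x(\tau_1>t)=\e^{-t\deg_m(x)}$. Conditioning on the first jump and using \eqref{e:law} and \eqref{e:shift}, we get
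\[
F^{n+1}_t(x)=\int_0^t\sum_{y\in X}\e^{-sa(x)}\frac{b(x,y)}{m(x)}\e^{\ii\theta(x,y)}F^n_{t-s}(y)\dd s=(K_\theta F^n)_t(x).
\]
To justify this, carry out the computation first with $(0,|f|)$ in place of $(\theta,f)$, where all terms are non-negative. It shows that the modulus of the random variable defining $F^n_t(x)$ has expectation $(K^n|F^0|)_t(x)$. This is finite by Step~1, so Fubini's theorem applies. Hence $F^n=K_\theta^nF^0$.
\medskip

\emph{Step 3. Conclusion.}
Iterating \eqref{e:duh} gives $u=F^0+\dots+F^{n-1}+K_\theta^nu$. As $|K^n_\theta u|\le K^n|u|\to0$ by Lemma~\ref{l:rem}, we obtain
\begin{equation}\label{e:lim}
\e^{-tL_{v,\theta}}f(x)=\lim_{n\to\infty}\E_x\Big[1_{\{N(t)<n\}}\e^{\Act_t(v,\theta|\X)}f(\X_t)\Big].
\end{equation}
This holds for every $\theta$ and $f$, and the events $\{N(t)<n\}$ increase to $\{t<\tau\}$. Applying \eqref{e:lim} to $(0,|f|)$ and using monotone convergence, we find
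\[
\E_x\Big[1_{\{t<\tau\}}\big|\e^{\Act_t(v,\theta|\X)}f(\X_t)\big|\Big]=\e^{-tL_{v,0}}|f|(x)<\infty .
\]
Now dominated convergence in \eqref{e:lim} yields \eqref{e:fki}.
\end{proof}

\section{Applications}\label{s:app}

For the consequences of \eqref{e:fki}, among them the Kato and Golden-Thompson inequalities, we refer to \cite[Section~5]{GKS}. We add only that \eqref{e:key} directly gives the random walk expansion of the resolvent in the same generality.

\begin{coro}
Assume \eqref{e:N}. For every $f\in\ell^2(X,m)$,
\[
L_{v,\theta}^{-1}f=\sum_{n=0}^\infty P_\theta^n(f/a),
\]
with convergence in $\ell^2(X,m)$.
\end{coro}

\begin{proof}
Since $L_{v,\theta}\ge1$, we may put $h:=L_{v,\theta}^{-1}f$. Theorem~\ref{t:closable} gives $h=f/a+P_\theta h$. By iteration, $h$ differs from the sum of the first $n$ terms by $P_\theta^nh$, and $\|P^n_\theta h\|\le\nm{P^n|h|}\to0$ by \eqref{e:key}.
\end{proof}

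\end{document}
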